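\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\mathbb{E}\,}
\newcommand{\p}{\mathbb{P}}

\title{Bounded size bias coupling: all the tail bounds from one factorial moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arratia and Baxendale proved three pairs of tail bounds for a nonnegative random
variable that admits a bounded size bias coupling: product bounds, Gamma function
bounds, and bounds of Chernoff--Hoeffding type. We obtain all six, under the same
hypothesis and with the same constants, from one short argument that serves both
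tails. A single identity bounds the factorial moments of every integer order,
positive or negative. Markov's inequality then gives the product bounds, and
log-concavity gives the Gamma bounds. The Chernoff--Hoeffding bounds, previously
proved by a separate analysis of the moment generating function, are the Gamma
bounds applied to a sum of independent copies.
\end{abstract}

\section{Introduction and Main Results}\label{sect intro}

Let $X\ge0$ have mean $a\in(0,\infty)$. A random variable $Y$ has the size biased
distribution of $X$, written $Y=^dX^*$, when
\begin{equation}\label{bias}
   a\,\e g(Y)=\e\big(Xg(X)\big)\qquad\text{for all measurable } g\ge0 .
\end{equation}
Both sides may be infinite. Note that $\p(Y>0)=1$. A survey of size bias is given
in \cite{AGK}. Our hypothesis is that of Arratia and Baxendale \cite{AB}.

\medskip
\noindent{\bf BSBC}: $X\ge0$ has mean $a\in(0,\infty)$, the constant $c$ lies in
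$(0,\infty)$, and some $Y=^dX^*$ can be coupled to $X$ so that $Y\le X+c$.
\medskip

\noindent The two tails are
\[
   F(x):=\p(X\le x),\qquad G(x):=\p(X\ge x).
\]

Ghosh and Goldstein \cite{GG} discovered that bounded size bias couplings force
concentration. Arratia and Baxendale weakened the hypotheses and sharpened the
conclusions, using two different methods. For their product and Gamma bounds they
iterate a recursion for $G$ and another for $F$, in the manner of a classical
estimate for Dickman's function. For their Chernoff--Hoeffding bounds they show that
the moment generating function is finite, and then integrate a differential
inequality for it. The extension by Cook, Goldstein and Johnson \cite{CGJ} keeps both
of these last two steps. For integer valued $X$ and $c=1$, Daly \cite{Daly} reaches
the Chernoff--Hoeffding bounds by another route, using thinning to prove that $X$ is
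below the Poisson distribution in the convex order. Applications are given in
\cite{BGI,CGJ}.

Here are the main results of \cite{AB}, with their original numbers. The statements
are due to Arratia and Baxendale; the purpose of this note is to simplify the proof.

\begin{theorem}\label{thm product}
Assume {\bf BSBC}, and put $k=\lfloor |x-a|/c\rfloor$. Then
\begin{align}
 G(x)&\le u(x,a,c):=\prod_{i=0}^{k}\frac{a}{x-ic}
      &&\text{for } x\ge a,\label{upper}\\
 F(x)&\le \ell(x,a,c):=\prod_{i=1}^{k}\frac{x+ic}{a}
      &&\text{for } 0\le x\le a.\label{lower}
\end{align}
\end{theorem}

\begin{theorem}\label{thm gamma}
Let $a>0$. Both $u(x,a,1)$, for $x\ge a$, and $\ell(x,a,1)$, for $0\le x\le a$, are
at most
\begin{equation}\label{gamma}
   \frac{a^{x-a}\,\Gamma(a+1)}{\Gamma(x+1)} .
\end{equation}
Equality holds exactly when $x-a$ is an integer.
\end{theorem}

\begin{theorem}\label{thm chernoff}
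Assume {\bf BSBC}. Both $G(x)$, for $x\ge a$, and $F(x)$, for $0\le x\le a$, are at
most
\begin{equation}\label{chernoff}
   \Big(\frac ax\Big)^{x/c}e^{(x-a)/c},
\end{equation}
where the first factor is read as $1$ at $x=0$.
\end{theorem}

\begin{remark}[Scaling]\label{rem scaling}
The pair $(X/c,\,Y/c)$ satisfies {\bf BSBC} with constants $a/c$ and $1$, and the
bounds \eqref{upper}, \eqref{lower} and \eqref{chernoff} depend only on $x/c$ and
$a/c$. So we take $c=1$ in the proofs. At $x=a$ every bound equals $1$, so it is
enough to bound the single function
\[
   T(x):=G(x)\ \text{ for } x\ge a,\qquad T(x):=F(x)\ \text{ for } 0\le x<a .
\]
\end{remark}

The tools we combine are classical. Schmidt, Siegel and Srinivasan \cite{SSS} bound
upper tails of sums of indicators by applying Markov's inequality to factorial
moments. The convention for falling factorials of negative order is that of
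\cite[Sect.~2.6]{GKP}. Improving an inequality by applying it to $n$ independent
copies and taking $n$th roots is the tensor power trick; see \cite{Tao}. The points
we have not seen elsewhere are that factorial moments of both signs give
Theorem~\ref{thm product} for real valued $X$, and that Theorem~\ref{thm chernoff}
is a corollary of the other two theorems.

Sections \ref{sect product}, \ref{sect gamma} and \ref{sect chernoff} contain the
complete proof. Beyond \eqref{bias} it uses only Markov's inequality, the strict
convexity of $\log\Gamma$, and the weak Stirling formula
$\log\Gamma(t+1)=t\log t-t+o(t)$. Section~\ref{sect levy} recovers the Dickman-type
asymptotics of \cite{AB}, and Section~\ref{sect comparison} compares the bounds and
the proofs.

\section{Product bounds}\label{sect product}

For $y>-1$ define the falling factorials of integer order by $[y]_0:=1$ and, for
$j\ge1$,
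\[
   [y]_j:=\prod_{i=0}^{j-1}\max(y-i,0),\qquad
   [y]_{-j}:=\frac1{(y+1)(y+2)\cdots(y+j)} .
\]
The nonnegative function $y\mapsto[y]_m$ is nondecreasing if $m\ge0$ and
nonincreasing if $m\le0$. For every integer $m$ and every $y>0$ we have
$y\,[y-1]_m=[y]_{m+1}$.

\begin{lemma}\label{lemma moments}
Assume {\bf BSBC} with $c=1$. Then $\e[X]_m\le a^m$ for every integer $m$.
\end{lemma}

\begin{proof}
By \eqref{bias},
\[
   a\,\e[Y-1]_m=\e\big([X]_{m+1}\,1(X>0)\big).
\]
Now use $Y-1\le X$. If $m\ge0$, then $[0]_{m+1}=0$ and we get
$\e[X]_{m+1}\le a\,\e[X]_m$. If $m<0$, we get $a\,\e[X]_m\le\e[X]_{m+1}$. Thus
$a^{-m}\,\e[X]_m$ is largest at $m=0$, where it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm product}]
Take $m=k+1$ for the upper tail and $m=-k$ for the lower tail. In either case
$[X]_m\ge[x]_m>0$ on the tail event, so Markov's inequality gives
\begin{equation}\label{markov}
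   T(x)\le\frac{a^m}{[x]_m}.
\end{equation}
The right side is $u(x,a,1)$ in the first case and $\ell(x,a,1)$ in the second.
\end{proof}

\section{Gamma bounds}\label{sect gamma}

\begin{proof}[Proof of Theorem \ref{thm gamma}]
Let $w(t):=a^t/\Gamma(t+1)$ for $t>-1$. For either choice of $m$ above,
\[
   x-m\in[a-1,a]\qquad\text{and}\qquad\frac{a^m}{[x]_m}=\frac{w(x)}{w(x-m)} .
\]
The function $\log w$ is strictly concave, since
$(\log\Gamma)''(t)=\sum_{j\ge0}(t+j)^{-2}>0$. Also $w(a-1)=w(a)$. Hence
$w(x-m)\ge w(a)$, with equality exactly when $x-m$ is $a-1$ or $a$, that is, when
$x-a$ is an integer. Finally, $w(x)/w(a)$ is \eqref{gamma}.
\end{proof}

\section{Chernoff--Hoeffding bounds}\label{sect chernoff}

\begin{proof}[Proof of Theorem \ref{thm chernoff}]
Let $R$ be a sum of $n-1$ independent copies of $X$, independent of the pair
$(X,Y)$. The sum $S:=X+R$ has mean $na$. By symmetry among its $n$ terms, and then
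\eqref{bias},
\[
   \e\big(Sg(S)\big)=n\,\e\big(Xg(X+R)\big)=na\,\e g(Y+R)
   \qquad\text{for all measurable } g\ge0.
\]
So $Y+R=^dS^*$. Since $Y+R\le S+1$, the sum $S$ again satisfies {\bf BSBC} with
$c=1$.

If all $n$ terms are at least $x$ then $S\ge nx$, and if all are at most $x$ then
$S\le nx$. Theorems \ref{thm product} and \ref{thm gamma}, applied to $S$ at the
point $nx$, therefore give
\[
   T(x)^n\le\frac{(na)^{n(x-a)}\,\Gamma(na+1)}{\Gamma(nx+1)} .
\]
Take $n$th roots and let $n\to\infty$. By Stirling's formula,
$\Gamma(nt+1)^{1/n}\sim(nt/e)^t$ for each $t>0$, and both sides are $1$ at $t=0$.
The powers of $n$ cancel, leaving $T(x)\le(a/x)^xe^{x-a}$.
\end{proof}

\begin{remark}
The first paragraph is the identically distributed case of the standard rule for
size biasing a sum; see \cite[Lemma 2.1]{GR} and \cite[Prop.~5.1]{AB}.
\end{remark}

The remaining consequences drawn in \cite[Cors.~1.1 and 2.1]{AB} follow in the usual
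way.

\begin{corollary}
Assume {\bf BSBC}. Then $\e e^{\beta X}<\infty$ for every real $\beta$, and
\[
   G(x)\le\exp\Big(-\frac{(x-a)^2}{c(a+x)}\Big)\ \text{ for } x\ge a,\qquad
   F(x)\le\exp\Big(-\frac{(x-a)^2}{2ca}\Big)\ \text{ for } 0\le x\le a .
\]
\end{corollary}

\begin{proof}
The bound \eqref{chernoff} decays faster than any exponential, which gives the first
claim. It can be written as $e^{-I(x)/c}$, where
\begin{equation}\label{def I}
   I(x):=\int_a^x\log\frac ta\,dt=x\log\frac xa-x+a .
\end{equation}
Taylor's formula, followed by Jensen's inequality for the density $2(1-s)$ on
$[0,1]$, gives
\[
   I(x)=(x-a)^2\int_0^1\frac{1-s}{a+s(x-a)}\,ds\ \ge\ \frac{(x-a)^2}{(4a+2x)/3}.
\]
The last denominator is at most $a+x$ when $x\ge a$, and at most $2a$ when $x\le a$.
\end{proof}

\section{L\'evy measures supported on $[0,c]$}\label{sect levy}

For completeness we deduce \cite[Thm.~6.1]{AB}. The argument in this section is that
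of \cite{AB}, and we claim no simplification of it. Let $a>0$, let $\alpha$ be a
probability measure on $[0,c]$, and let $X$ have characteristic function
\begin{equation}\label{levy}
   \phi(s)=\exp\Big(ias\,\alpha(\{0\})
          +a\int_{(0,c]}\frac{e^{isy}-1}{y}\,\alpha(dy)\Big).
\end{equation}

\begin{theorem}
If $\alpha((b,c])>0$ for every $b<c$, then $\log G(x)\sim-(x/c)\log x$ as
$x\to\infty$.
\end{theorem}

\begin{proof}
Realize $X$ as $a\,\alpha(\{0\})$ plus the sum of the points of a Poisson process on
$(0,c]$ with intensity $(a/y)\,\alpha(dy)$. Then $X\ge0$ and $\e X=a$.
Differentiating \eqref{levy} gives $\e(Xe^{isX})=a\,\phi(s)\int e^{isy}\alpha(dy)$.
This says that $X^*=^dX+D$, where $D$ has law $\alpha$ and is independent of $X$.
So {\bf BSBC} holds, and Theorem~\ref{thm chernoff} gives
$\log G(x)\le-(x/c)\log x+O(x)$.

Next fix $b\in(0,c)$. The number of points in $(b,c]$ is Poisson with some mean
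$\lambda\in(0,\infty)$. With $j=\lceil x/b\rceil$,
\[
   \log G(x)\ge\log\big(e^{-\lambda}\lambda^j/j!\big)\sim-(x/b)\log x .
\]
Let $b$ increase to $c$.
\end{proof}

\section{Comparison of the bounds and of the proofs}\label{sect comparison}

\subsection{The bounds}

On numerical evidence, \cite[Sect.~9.1]{AB} suggests that \eqref{chernoff} is always
at least as good as the product bound for the lower tail. This is true, and it
follows by comparing a sum with an integral.

\begin{proposition}
With $I$ as in \eqref{def I}, we have $e^{-I(x)/c}\le\ell(x,a,c)$ for $0\le x\le a$.
\end{proposition}

\begin{proof}
Take $c=1$. The function $\log(a/t)$ is decreasing and nonnegative on $(0,a]$, and
$x+k\le a$. Hence
\[
   -\log\ell(x,a,1)=\sum_{i=1}^k\log\frac a{x+i}
   \le\int_x^{x+k}\log\frac at\,dt\le I(x). \qedhere
\]
\end{proof}

Thus in the lower tail, passing to independent copies turns a weaker bound into a
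stronger one.

\subsection{The proofs}

The original proofs of Theorems \ref{thm product} and \ref{thm gamma} are already
brief, and for these two theorems taken alone the gain is modest. One identity and
one application of Markov's inequality replace two separately derived and iterated
tail recursions. One remark on concavity covers both tails and the case of equality;
its content is Wendel's inequality \cite{Wendel}, which \cite[Lemma 3.1]{AB} proves
by H\"older's inequality. For integer valued $X$, Lemma~\ref{lemma moments} can also
be read off from Daly's convex ordering, but the direct proof is much shorter and
needs no such restriction.

The main saving is that the second method of \cite{AB} is no longer needed. There,
and in \cite[Prop.~3.10 and Lemma 3.11]{CGJ}, Theorem~\ref{thm chernoff} requires
one to prove from a tail recursion that $\e e^{\beta X}$ is finite, to differentiate
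under the expectation, to integrate a differential inequality for each sign of
$\beta$, and to optimize over $\beta$ in each tail. Section~\ref{sect chernoff} has
none of these steps and needs no integrability check. It bypasses, and does not
reprove, the intermediate bound on $\e e^{\beta X}$ in \cite[Prop.~4.1]{AB}. All six
tail bounds now come from the one inequality \eqref{markov}.

\end{document}
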